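# Short proofs of the Gérard–Lenzmann theorems for the Calogero–Moser derivative NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three main theorems of Gérard and Lenzmann on the Calogero–Moser derivative nonlinear Schrödinger equation. Global well-posedness up to and including mass $2\pi$ follows from a Gronwall inequality for the low-frequency mass, with no compactness or rigidity argument. Traveling waves are classified by a commutator argument. Global existence of multi-solitons and the growth law $\|u(t)\|_{H^s}\sim|t|^{2s}$ follow from linear algebra, with no pole dynamics or perturbation series. The only nonelementary PDE input is local well-posedness.

## 1. Introduction

Write $\partial=\partial_x$, $D=-i\partial$ and $\hat f(\xi)=\int e^{-ix\xi}f\,dx$. Let $\langle f,g\rangle=\int f\bar g$, let $\|\cdot\|$ be the $L^2(\mathbb R)$ norm, and put $\|f\|_{H^s}^2=\|f\|^2+\||D|^sf\|^2$. Let $\Pi=\mathbf 1_{[0,\infty)}(D)$ and $H^s_+=\Pi H^s$. A dot denotes a time derivative.

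The equation $i\dot u+u_{xx}+(D+|D|)(|u|^2)u=0$ reads
$$
\dot u=iu_{xx}+2w_xu,\qquad w:=\Pi(|u|^2). \tag{1}
$$
Note that $|u|^2=w+\bar w$. We prove the following results, which contain Theorems 1.1, 1.2 and 1.3 of Gérard and Lenzmann [GL].

**Theorem A.** *Let $k\ge1$ be an integer. Equation (1) is globally well-posed for data $u_0\in H^k_+$ of mass $M=\|u_0\|^2\le2\pi$. If $M<2\pi$, then $\sup_t\|u(t)\|_{H^k}<\infty$. If $M=2\pi$, then $\|u(t)\|_{H^k}\le Ce^{C|t|}$ with $C=C(k,u_0)$.*

**Theorem B.** *Let $u=e^{i\omega t}\phi(x-2\eta t)$ solve (1), where $\omega,\eta\in\mathbb R$ and $0\ne\phi\in H^1$. Then*
$$
u(t,x)=e^{i\theta+i\eta x-i\eta^2t}\lambda^{1/2}\mathcal R\big(\lambda(x-2\eta t)+y\big),\qquad \mathcal R(x)=\frac{\sqrt2}{x+i},
$$
*for some $\theta,y\in\mathbb R$ and $\lambda>0$. In particular $\|u\|^2=2\pi$. Moreover, $\phi\in H^1_+$ if and only if $\eta\ge0$.*

As in [GL], an *$N$-soliton potential* is a function $u_0=P/Q$, where $Q$ is a polynomial of degree $N$ with all zeros in the open lower half-plane $\mathbb C_-$, $P$ is a polynomial of degree less than $N$, and
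$$
P\bar P=i(Q'\bar Q-\bar Q'Q)\quad\text{on }\mathbb R. \tag{2}
$$
Multiple zeros of $Q$ and common zeros of $P$ and $Q$ are allowed.

**Theorem C.** *The solution of (1) starting from an $N$-soliton potential $u_0$ exists for all $t\in\mathbb R$. If $N\ge2$, then for every real $s>0$,*
$$
\lim_{t\to\pm\infty}\frac{\|u(t)\|_{H^s}^2}{|t|^{4s}}
=2\pi\,\Gamma(2s+1)\sum_{k=2}^N\Big(\frac{2\lambda_k^2}{|c|}\Big)^{4s}\in(0,\infty).
$$
*Here $c=\lim_{x\to\infty}xu_0(x)\neq0$, and $\lambda_2,\dots,\lambda_N$ are the nonzero eigenvalues of $f\mapsto Df-u_0\Pi(\bar u_0f)$ on $\{p/Q:\deg p<N\}$.*

### Previous work

Apart from the exponential bound and the value of the limit, these statements are due to [GL].

Killip, Laurens and Vişan [KLV] extended global well-posedness to $L^2_+$ for $M<2\pi$, using an explicit formula. The threshold $2\pi$ is sharp, by Hogan–Kowalski [HK] and Kim–Kim–Kwon [KKK]. Soliton resolution theorems, which require substantially more machinery, appear in [KK, TZ].

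Matsuno [Ma] recovered the multi-soliton formula as a long-wave limit of multiphase solutions. Wang [Wa], taking the formula from [GL], gave another proof that the poles avoid the real axis. That paper also rederives their heights by third-order perturbation theory. To our knowledge, the simplest complete proofs of the three theorems so far are those of [GL].

### What is new

The contribution is the following simplification of the proofs.

| Step | In [GL] | Here |
|---|---|---|
| Mass exactly $2\pi$ | Tightness, concentration compactness, uniqueness of ground states, finite variance, pseudo-conformal law | The Gronwall inequality (6), after which one estimate covers all $M\le2\pi$ |
| Traveling waves | Gauge transform, two Pohozaev identities, Hilbert transform identities | One commutator argument |
| Evolution of multi-solitons | Lax–Beurling theorem, invariance of the class under the flow, evolution of spectral data | Direct differentiation of a matrix resolvent |
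| Growth of norms | Third-order eigenvalue expansion, differential equations for poles and residues | Continuity of eigenvectors |

The exponential bound in Theorem A and the constant in Theorem C are by-products. Our threshold argument uses positivity of the frequencies, as assumed in [GL, Theorem 1.1]. It does not give the supplementary result of [GL] on threshold solutions outside the Hardy space.

We keep, and reprove, several ingredients of [GL]: the Lax pair, inequality (5), the Riccati equation in Section 4, and the matrix relations (9) with their consequences in Step 2 of Section 5. Inequality (6) is a finite-band version of their observation that $\hat u(t,0^+)$ is conserved. The argument in Section 4 imitates the virial theorem of quantum mechanics. The use of matrix pairs whose commutator is a rank-one perturbation of a scalar is classical for Calogero–Moser particles and rational KP solutions [KKS, Wi].

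### The local theory

Like [GL], we rely on de Moura and Pilod [MP]. See also [CFL, Theorem 1.1], with $h=\infty$, $\beta=-1$, $\gamma=0$ and time reversed.

> **Local well-posedness.** Let $s>1/2$ and $r>0$. There is $T>0$ such that each $u_0\in H^s(\mathbb R)$ with $\|u_0\|_{H^s}\le r$ gives a solution $u\in C([-T,T];H^s)$ of (1). It is unique in an auxiliary function space and depends continuously on $u_0$. The solutions obtained for different $s$ agree.

This holds for arbitrary mass and carries no information about the threshold. We need it only for Theorem A.

## 2. Preliminaries

For $u\in H^2$, define operators on the whole of $L^2(\mathbb R)$ by
$$
L=L_u=D-u\Pi\bar u,\qquad B=B_u=i\partial^2+2u\,\partial\Pi\,\bar u,
$$
where functions act by multiplication. The operator $L$ is self-adjoint on $H^1$, and $B$ is skew-symmetric on $H^2$. Equation (1) is $\dot u=Bu$.

**Lemma 1.** *Let $u\in C(I;H^k)$ solve (1) on an interval $I$, with $k\ge2$. Then $\dot L=[B,L]$ on $H^3$, and the quantities*
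$$
M=\|u\|^2,\qquad I_1=\langle Lu,u\rangle=\langle Du,u\rangle-\|w\|^2,\qquad \|L^ju\|\quad(1\le j\le k) \tag{3}
$$
*are conserved.*

*Proof.* Put $K=u\Pi\bar u$ and $J=u\partial\Pi\bar u$. By the Leibniz rule,
$$
[\partial^2,K]=u_{xx}\Pi\bar u-u\Pi\bar u_{xx}+2[\partial,J].
$$
Since $w_x$ has nonnegative frequencies, $\Pi w_x\Pi=w_x\Pi$ and $\Pi\bar w_x\Pi=\Pi\bar w_x$. Hence
$$
[J,K]=u\Pi\,(|u|^2)_x\,\Pi\bar u=(w_xu)\Pi\bar u+u\Pi\,\overline{w_xu}.
$$
Therefore
$$
[B,L]=-i[\partial^2,K]+2i[\partial,J]-2[J,K]=-\dot u\Pi\bar u-u\Pi\dot{\bar u}=\dot L. \tag{4}
$$

Fix $z\notin\mathbb R$ and let $f=(L-z)^{-1}u$. Since $u\in C(I;H^2)\cap C^1(I;L^2)$, the operator $L:H^1\to L^2$ is $C^1$ in time, so $f\in C^1(I;H^1)$. The equation $Df=u+zf+Kf$ gives $f(t)\in H^3$. By (4),
$$
(L-z)\dot f=B(L-z)f-[B,L]f=(L-z)Bf .
$$
Thus $\dot f=Bf$, and $\langle f,u\rangle$ is constant by skew-symmetry. As a function of $z$, this is the Stieltjes transform of the spectral measure of $u$ for $L$. That measure is therefore constant in time, and its moments give (3). ∎

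The next lemma consists of two routine energy estimates.

**Lemma 2.** *A solution $u\in C(I;H^2)$ with $u(0)\in H^2_+$ stays in $H^2_+$. It is the only solution in $C(I;H^2)$ with this datum.*

*Proof.* Let $u_-=(1-\Pi)u$. Since $w_x\Pi u\in L^2_+$, we have $\frac d{dt}\|u_-\|^2=4\operatorname{Re}\langle w_xu_-,u_-\rangle$. As $w_x\in C(I;L^\infty)$, Gronwall's lemma gives $u_-=0$.

If $v$ is a second solution, then $d=u-v\in H^2_+$ satisfies
$$
\dot d=B_ud+2d\,\partial\Pi(\bar uv)+2v\,\partial\Pi(\bar dv).
$$
Here $\partial\Pi(\bar uv)\in H^1\subset L^\infty$. The Fourier transform of $\partial\Pi(\bar dv)$ at $\xi\ge0$ is bounded by $\int_0^\infty(\xi+\zeta)|\hat v(\xi+\zeta)||\hat d(\zeta)|\,d\zeta$. By Young's inequality, $\|\partial\Pi(\bar dv)\|\le C\|v\|_{H^2}\|d\|$. Thus $|\frac d{dt}\|d\|^2|\le C\|d\|^2$ on compact time intervals, and $d=0$. ∎

## 3. Proof of Theorem A

The idea is that $I_1$ is coercive as soon as the mass at *high* frequencies is below $2\pi$, and the mass at low frequencies cannot vanish in finite time.

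For $g\in L^2_+$ and $f\in H^1_+$ we have
$$
\|\Pi(\bar gf)\|^2\le\frac{\|g\|^2}{2\pi}\langle Df,f\rangle. \tag{5}
$$
Indeed, Cauchy–Schwarz gives $|\widehat{\bar gf}(\xi)|^2\le\frac{\|g\|^2}{2\pi}\int_\xi^\infty|\hat f|^2$, and we integrate over $\xi>0$.

First let $k\ge2$. Let $u$ be the maximal $H^k$ solution with datum $0\ne u_0\in H^k_+$ and $M\le2\pi$. By Lemma 2 it stays in $H^k_+$. Write
$$
f_{\rm lo}=\mathbf 1_{[0,\Lambda]}(D)f,\qquad u_{\rm hi}=u-u_{\rm lo},\qquad m(t)=\|u_{\rm lo}(t)\|^2,
$$
where $\Lambda$ is fixed so that $m(0)>0$.

**Step 1: the low frequencies persist.** Both $w_x$ and $u$ have nonnegative frequencies, so
$$
(w_xu)_{\rm lo}=\big((w_x)_{\rm lo}\,u_{\rm lo}\big)_{\rm lo}.
$$
Also $|\hat w|\le M\le2\pi$, so $\|(w_x)_{\rm lo}\|_\infty\le\int_0^\Lambda\xi\,d\xi=\Lambda^2/2$. Equation (1) now gives
$$
|\dot m|=4\Big|\operatorname{Re}\int(w_x)_{\rm lo}|u_{\rm lo}|^2\Big|\le2\Lambda^2m,
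\qquad\text{hence}\qquad m(t)\ge m(0)e^{-2\Lambda^2|t|}. \tag{6}
$$

**Step 2: coercivity.** Put $q=\|u_{\rm hi}\|/\sqrt{2\pi}\le1$. Split $w=\Pi(\overline{u_{\rm hi}}\,u)+\Pi(\overline{u_{\rm lo}}\,u)$. By (5), (3) and the bound $\|u_{\rm lo}\|_\infty\le\sqrt\Lambda$,
$$
\|w\|\le q\langle Du,u\rangle^{1/2}+\sqrt{2\pi\Lambda}\le q\|w\|+|I_1|^{1/2}+\sqrt{2\pi\Lambda}.
$$
Since $1-q\ge(1-q^2)/2=(2\pi-M+m)/4\pi$, we obtain
$$
\boxed{\ \|w(t)\|\le\frac{4\pi\big(|I_1|^{1/2}+\sqrt{2\pi\Lambda}\big)}{2\pi-M+m(0)e^{-2\Lambda^2|t|}}\ } \tag{7}
$$
The right side is bounded if $M<2\pi$, and grows exponentially if $M=2\pi$.

**Step 3: Sobolev norms.** From $Du=Lu+wu$ and $\|u\|_\infty^2\le\|u\|\|Du\|$ we get
$$
\|Du\|\le2\|Lu\|+\|u\|\|w\|^2. \tag{8}
$$
For $1\le j<k$ and $0\le n\le j$, multiplication by an $H^j$ function is bounded on $H^n$. Hence
$$
\|f\|_{H^{n+1}}\le C\|Lf\|_{H^n}+C(1+\|u\|_{H^j}^2)\|f\|_{H^n}.
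$$
Iterating in $n$ gives
$$
\|u\|_{H^{j+1}}\le C(1+\|u\|_{H^j}^2)^{j+1}\sum_{l=0}^{j+1}\|L^lu\|.
$$
By (3), (8) and induction on $j$, the norm $\|u(t)\|_{H^k}$ is bounded by a fixed polynomial in $\|w(t)\|$. So (7) gives the stated bounds on the interval of existence. By the local theory, this interval is $\mathbb R$.

**Step 4: the case $k=1$.** Apply the above to the data $\mathbf 1_{[0,n]}(D)u_0$ with $n\ge\Lambda$. They converge to $u_0$ in $H^1$, have mass at most $M$, and have the same $m(0)$. Their values of $I_1$ and $\|Lu\|$ are bounded. Hence (7) and (8) bound the corresponding solutions in $H^1_+$, uniformly in $n$.

By continuous dependence, the $H^1$ solution with datum $u_0$ lies in $H^1_+$ and obeys the same bounds as long as it exists. It is therefore global. For every $k$, continuous dependence on compact time intervals follows by iterating the local statement. ∎

## 4. Proof of Theorem B

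Let $L=L_\phi$, $w=\Pi(|\phi|^2)$ and
$$
A=B_\phi+2\eta\partial-i\omega=-iD^2+2i\eta D+2i\phi\max(D,0)\bar\phi-i\omega .
$$
This operator is skew-symmetric, and (1) says that $A\phi=0$. That equation expresses $\phi''$ through terms with at most one derivative, so $\phi\in H^j$ for every $j$ by induction.

The operator $L_{u(t)}$ is the translate of $L$ by $2\eta t$. Thus (4) reads $[B_\phi,L]=-2\eta[\partial,L]$, that is, $[A,L]=0$. Consequently $g=(L-\eta)\phi$ also satisfies $Ag=0$.

We claim that $g=0$. Conjugation by $e^{ihx}$ replaces $D$ by $D+h$. The difference quotients of $\max(\xi,0)$ are bounded and converge almost everywhere to $\mathbf 1_{\xi>0}$. Since $A\phi=0$, it follows that in $L^2$, as $h\to0$,
$$
h^{-1}e^{-ihx}A(e^{ihx}\phi)\longrightarrow(-2iD+2i\eta+2i\phi\Pi\bar\phi)\phi=-2ig.
$$
The left side is orthogonal to $e^{-ihx}g$, because $Ag=0$. Letting $h\to0$ gives $\|g\|^2=0$.

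Thus $\phi'=i(w+\eta)\phi$, and
$$
(w+\bar w)'=(|\phi|^2)'=i(w-\bar w)(w+\bar w)=iw^2-i\bar w^2.
$$
Applying $\Pi$ gives $w'=iw^2$. Since $w\not\equiv0$, we have $w=i/(x-z)$ for some $z\in\mathbb C\setminus\mathbb R$. Then $|\phi|^2=w+\bar w=-2\operatorname{Im}z/|x-z|^2$, so $z\in\mathbb C_-$. Solving the equation for $\phi$ gives
$$
\phi=e^{i\theta+i\eta x}\frac{\sqrt{-2\operatorname{Im}z}}{x-z}.
$$
Substitution yields $A\phi=i(\eta^2-\omega)\phi$, so $\omega=\eta^2$. Writing $z=-(y+i)/\lambda$ gives the stated formula. Finally, the support of $\hat\phi$ is $[\eta,\infty)$. ∎

## 5. Proof of Theorem C

### Step 1: matrices from the initial datum

Let $V=\{p/Q:\deg p<N\}\subset L^2_+$, an $N$-dimensional Hilbert space containing $u_0$. We use the matrix notation $g^*f=\langle f,g\rangle$.

For a rational function $f$ vanishing at infinity, put $\ell(f)=\lim_{x\to\infty}xf(x)$. Define $X:V\to V$ and $a,b\in V$ by
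$$
Xf=xf-\ell(f),\qquad a=u_0/\sqrt{2\pi},\qquad b^*f=\sqrt{2\pi}\,\ell(f).
$$
Note that $b\ne0$. Throughout this section, $L=L_{u_0}$.

**Lemma 3.** *The operator $L$ restricts to a Hermitian operator on $V$, and*
$$
Lb=0,\qquad X-X^*=-ibb^*,\qquad [X,L]=i(1-aa^*). \tag{9}
$$

*Proof.* On rational functions in $L^2$, the projection $\Pi$ keeps the partial fractions with poles in $\mathbb C_-$. Let $f=p/Q\in V$ and $h=\Pi(\bar u_0f)$. Then $Lf=-if'-u_0h$ is rational, is $O(x^{-2})$ at infinity, and has poles only in $\mathbb C_-$.

On the other hand, (2) says that $|u_0|^2=iQ'/Q-i\bar Q'/\bar Q$. Hence
$$
Q\,Lf=-ip'+ip\,\bar Q'/\bar Q+P\,(1-\Pi)(\bar u_0f),
$$
which has no poles in $\mathbb C_-$. So $Q\,Lf$ is a polynomial. It follows that $Lf\in V$ and $\ell(Lf)=0$. Thus $b^*L=0$, and $Lb=0$ by symmetry.

Closing the contour in the upper half-plane gives $\mathrm{p.v.}\int f=-i\pi\ell(f)$ for $f\in V$. Therefore, for $f,g\in V$,
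$$
\langle Xf,g\rangle-\langle f,Xg\rangle=\int\big(\overline{\ell(g)}f-\ell(f)\bar g\big)=-2\pi i\,\ell(f)\overline{\ell(g)}.
$$
This is the second relation.

The functions $\bar u_0Xf$ and $xh$ have the same principal parts in $\mathbb C_-$, so $\Pi(\bar u_0Xf)=xh-\ell(h)$. The number $\ell(h)$ is the sum of the residues of $\bar u_0f$ in $\mathbb C_-$, which equals $\frac i{2\pi}\langle f,u_0\rangle$. Since $XLf=xLf$, we get
$$
XLf-LXf=if-\ell(h)u_0=i(1-aa^*)f.\qquad∎
$$

### Step 2: two spectral facts

If $L\psi=\lambda\psi$ with $\psi\in V$, then $\psi^*[X,L]\psi=0$. So (9) gives
$$
|a^*\psi|=\|\psi\|. \tag{10}
$$
Thus $a^*$ is injective on each eigenspace, and the eigenvalues $\lambda_1,\dots,\lambda_N$ of $L$ on $V$ are distinct. Choose orthonormal eigenvectors $\psi_k$, with $\lambda_1=0$ and $\psi_1=b/\|b\|$. Since $c=\ell(u_0)=b^*a$, identity (10) gives $|c|=\|b\|\ne0$.

Put
$$
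X_t=X+2tL,\qquad t\in\mathbb R.
$$
The relations (9) remain true with $X_t$ in place of $X$. If $X_tv=zv$ and $\|v\|=1$, the second relation gives
$$
-2\operatorname{Im}z=|b^*v|^2. \tag{11}
$$

We claim that *every eigenvalue of $X_t$ lies in $\mathbb C_-$.* Otherwise, by (11), some $z$ is real and $b^*v=0$. Then also $X_t^*v=zv$. Since $v\perp\mathbb Cb=\ker L$, we can write $v=Lf$ with $f\in V$. Since $a^*b\ne0$, we can add a multiple of $b$ to $f$ so that $a^*f=0$. Then
$$
i\|f\|^2=f^*[X_t,L]f=f^*X_tv-v^*X_tf=z\,(f^*Lf-f^*Lf)=0.
$$
This forces $v=0$, a contradiction.

### Step 3: the global solution

By Step 2, the resolvent $G=(x-X_t)^{-1}$ exists for all real $t$ and $x$. It is $O((1+|x|)^{-1})$, locally uniformly in $t$. Define
$$
u(t,x)=b^*Ga,\qquad W(t,x)=ia^*Ga. \tag{12}
$$
These are rational in $x$ with poles in $\mathbb C_-$. Since $G_x=-G^2$ and $\dot G=2GLG$, both belong to $C^1(\mathbb R;H^k_+)$ for every $k$.

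*The initial value.* For $y\in\mathbb R$, the function $g(x)=(u_0(y)-u_0(x))/(x-y)$ lies in $V$. It satisfies $\ell(g)=u_0(y)$ and $(y-X)g=u_0$. Hence $u(0,y)=\ell\big((y-X)^{-1}u_0\big)=u_0(y)$.

*The potential.* By (9), $G-G^*=G^*(X_t-X_t^*)G=-iG^*bb^*G$. Thus $W+\bar W=|u|^2$, and so $W=\Pi(|u|^2)$.

*The equation.* By (9),
$$
b^*GL=b^*[G,L]=b^*G[X_t,L]G=ib^*G(1-aa^*)G.
$$
Therefore
$$
\dot u=2b^*GLGa=2i\,b^*G^3a-2i\,(b^*Ga)(a^*G^2a)=iu_{xx}+2W_xu.
$$

So (12) is a global solution of (1) with datum $u_0$. It is unique by Lemma 2.

### Step 4: growth

As $t\to\pm\infty$, the matrix $X_t/2t$ converges to $L$, whose eigenvalues are simple. Simple eigenvalues and their spectral projections depend continuously on the matrix. So for large $|t|$, the matrix $X_t$ has eigenvalues $z_k$ and a basis of unit eigenvectors $v_k$ with
$$
z_k/2t\to\lambda_k,\qquad v_k\to\psi_k.
$$
Write $a=\sum_k\alpha_kv_k$ and $\beta_k=b^*v_k$. Then $\alpha_k\to\psi_k^*a$, and (10)–(12) give
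$$
u(t,x)=\sum_{k=1}^N\frac{\alpha_k\beta_k}{x-z_k},\qquad|\alpha_k|\to1,\qquad-2\operatorname{Im}z_k=|\beta_k|^2. \tag{13}
$$
Thus $|\beta_k|$ determines both the size of the $k$th residue and the height of the $k$th pole.

Clearly $\beta_1\to\|b\|\ne0$. Let $k\ge2$. Since $b^*L=0$,
$$
z_k\beta_k=b^*X_tv_k=b^*Xv_k\longrightarrow b^*X\psi_k.
$$
By (9),
$$
\lambda_k\,b^*X\psi_k=b^*[X,L]\psi_k=-i(b^*a)(a^*\psi_k),
$$
and the right side has modulus $|c|$ by (10). Hence
$$
|t|\,|\beta_k|\longrightarrow\frac{|c|}{2\lambda_k^2}\qquad(k\ge2). \tag{14}
$$

By (13), $\hat u(t,\xi)=-2\pi i\sum_k\alpha_k\beta_ke^{-iz_k\xi}$ for $\xi>0$. For $s\ge0$, Plancherel's theorem gives
$$
\||D|^su(t)\|^2=2\pi\,\Gamma(2s+1)\sum_{j,k}\frac{\alpha_j\beta_j\overline{\alpha_k\beta_k}}{\big(i(z_j-\bar z_k)\big)^{2s+1}},
$$
where the powers are principal powers of numbers with positive real part.

The terms with $j\ne k$ tend to zero, because the numerators are bounded and $(z_j-\bar z_k)/2t\to\lambda_j-\lambda_k\ne0$. By (13), the term with $j=k$ equals $|\alpha_k|^2|\beta_k|^{-4s}$.

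Taking $s=0$ shows that the conserved mass is $2\pi N$. For $s>0$, the term $k=1$ stays bounded, and (14) gives
$$
|t|^{-4s}\|u(t)\|_{H^s}^2\longrightarrow2\pi\,\Gamma(2s+1)\sum_{k=2}^N\Big(\frac{2\lambda_k^2}{|c|}\Big)^{4s}.
$$
The limit is positive when $N\ge2$, since $\lambda_k\ne\lambda_1=0$ for $k\ge2$. ∎
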